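# Finitely many variables suffice: representable cylindric algebras, Seurat games and complete representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the representable cylindric algebras of finite dimension $n$ have a first-order axiomatisation in $6n+8$ variables. The same method gives a finite-variable axiomatisation of the representable polyadic equality algebras, answering a question of Andréka, Németi and Tuza. We also prove the conjecture of Egrot and Hirsch that the Seurat game with a fixed number of colours distinguishes all non-isomorphic finite digraphs. An extension to infinite structures shows that the first-order theory of the completely representable relation algebras has a finite-variable axiomatisation.

## 1. Introduction

How simple can the axioms for a representation class be? McLean [14] determined the exact quantifier alternation needed for complete representability by partial functions with composition, intersection and antidomain. There a single sentence suffices.

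The classical cases are the representable relation algebras $\mathsf{RRA}$ and, for $3\le n<\omega$, the representable cylindric and polyadic equality algebras $\mathsf{RCA}_n$ and $\mathsf{RPEA}_n$. These are recursively axiomatisable varieties, but the known results on simple axiomatisations are negative.

* $\mathsf{RRA}$ and $\mathsf{RCA}_n$ are not finitely axiomatisable (Monk [15, 16]).
* $\mathsf{RRA}$ has no equational axiomatisation in finitely many variables (Jónsson [12]), and $\mathsf{RCA}_n$ has no universal one (Andréka [1]).
* $\mathsf{RPEA}_n$ has no equational axiomatisation in finitely many variables even relative to $\mathsf{RCA}_n$ (Andréka, Németi and Tuza [2]).
* $\mathsf{RRA}$ has no axiomatisation of bounded quantifier depth (Egrot and Hirsch [6]).
* The completely representable relation algebras and $n$-dimensional cylindric algebras do not form elementary classes (Hirsch and Hodkinson [10]).

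These results leave open first-order axioms that use finitely many variables but may requantify them. The question for $\mathsf{RRA}$ is posed in [11, p. 625]. The question for $\mathsf{RPEA}_n$ relative to $\mathsf{RCA}_n$ is Problem 2 of [2]. Our first theorem answers the latter positively, with no assumption on the cylindric reduct.

An *$n$-frame* is a set with equivalence relations $E_0,\dots,E_{n-1}$ and a finite list of distinguished subsets. Its *complex algebra* $\operatorname{Cm}Z$ is its power set Boolean algebra, with the distinguished subsets as constants and with operators $c_i$ taking a set to its $E_i$-saturation.

**Theorem A.** *Let $\mathcal K$ be a class of $n$-frames of one signature, closed under ultraproducts up to isomorphism. The class of algebras embeddable in $\operatorname{Cm}Z$ for some $Z\in\mathcal K$ is axiomatised by first-order sentences in $6n+8$ variables.*

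*In particular, $\mathsf{RCA}_n$ has an axiomatisation in $6n+8$ variables, and $\mathsf{RPEA}_n$ has one in $3n(n+1)+8$ variables.*

The proposed route to a negative answer for $\mathsf{RRA}$ ([11], corrected in [8]) requires, for each $k$, non-isomorphic finite structures that the $k$-colour *Seurat game* cannot distinguish. The game is recalled in Section 5. Egrot and Hirsch [7] conjectured that for some $k$ no such digraphs exist. They showed that the game distinguishes certain Cai–Fürer–Immerman and Stockmeyer pairs. They also derived their conjecture from the open degree-associated reconstruction conjecture. We prove it unconditionally and for every arity.

**Theorem B.** *There is $k$ such that $\forall$ wins the $k$-colour Seurat game on every pair of non-isomorphic finite digraphs. More generally, for each $r$, monadic second-order logic with a fixed number of variables distinguishes all non-isomorphic finite relational structures of arity at most $r$.*

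Theorem 6.2 extends this to infinite structures and has the following consequences.

**Theorem C.** *There is an absolute constant $c$ such that:*

1. *Every finite relation algebra is characterised up to isomorphism by a $c$-variable sentence.*
2. *The first-order theory of the completely representable relation algebras is axiomatised by $c$-variable sentences. So is that of the completely representable $n$-dimensional cylindric algebras, for every finite $n\ge3$.*
3. *An atomic relation algebra generated by its atoms is representable if and only if it satisfies the $c$-variable sentences true in $\mathsf{RRA}$.*

We do not decide whether $\mathsf{RRA}$ itself has a finite-variable axiomatisation. Theorem C shows that no construction with finite algebras can refute this.

Theorem A is proved in Section 3, independently of the rest. Theorems B and C use one published result on primitive permutation groups, which relies on the classification of finite simple groups.

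## 2. Conventions

Write $A\equiv^kB$ if $A$ and $B$ satisfy the same $k$-variable sentences.

A *back-and-forth relation of width $k$* relates tuples of equal length at most $k$ from two sets. It must relate the empty tuples and be preserved by deleting or permuting coordinates. Related tuples of length less than $k$ must extend to related tuples with any prescribed new entry on either side.

We use two standard facts.

**(2.1)** If $\mathcal C$ is closed under ultraproducts and $B$ satisfies the $k$-variable sentences true in $\mathcal C$, then $A\equiv^kB$ for some $A\in\mathcal C$. Indeed, every finite set of $k$-variable sentences true in $B$ has a model in $\mathcal C$.

**(2.2)** If $A\equiv^kB$ and both are $\omega$-saturated, then satisfying the same $k$-variable formulas is a back-and-forth relation of width $k$.

We also use the Keisler–Shelah theorem, that elementarily equivalent structures have isomorphic ultrapowers [5].

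## 3. Proof of Theorem A

### 3.1 Reduction to a labelling problem

Put $\ell=3(n+1)$ and $k=2\ell+2=6n+8$. Let $V$ be the class in the theorem. An ultraproduct of complex algebras embeds in the complex algebra of the ultraproduct. So $V$ is closed under ultraproducts and subalgebras, and is a universal class.

By (2.1), it suffices to show that $A\in V$ and $A\equiv^kB$ imply $B\in V$. We may assume that the algebras are nontrivial. The Boolean laws and the laws
$$c_i0=0,\qquad x\le c_ix,\qquad c_i(x\cdot c_iy)=c_ix\cdot c_iy$$
hold in both. By (2.2) and Löwenheim–Skolem, we may assume that $A$ and $B$ are countable and have a back-and-forth relation of width $k$ in which related tuples have the same quantifier-free type.

Let $X$ be the Stone space of $A$, and identify $A$ with its algebra of clopen sets. Make $X$ a frame by putting $xE_iy$ when $x$ and $y$ lie in the same $c_i$-fixed clopen sets. By Jónsson–Tarski duality, the $E_i$-classes are closed and $c_ia$ is the $E_i$-saturation of $a$.

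**Lemma 3.1.** *If $X_0\equiv X$, then $\operatorname{Cm}X_0\in V$.*

*Proof.* This is Fine's saturation argument [9]. Embed $A$ in $\operatorname{Cm}Z$ with $Z\in\mathcal K$. Take an $\aleph_1$-saturated ultrapower $(Z^*,(a^*)_{a\in A})$ of $Z$ expanded by the elements of $A$.

The map $z\mapsto\{a:z\in a^*\}$ preserves and reflects the distinguished sets. By saturation it is onto $X$ and maps each $E_i$-class onto an $E_i$-class. These properties pass to ultrapowers, and taking preimages under such a map is an embedding of complex algebras. So the complex algebra of every ultrapower of $X$ lies in $V$.

Some ultrapower of $X$ is isomorphic to an ultrapower of $X_0$, and $\operatorname{Cm}X_0$ embeds in the complex algebra of the latter. ∎

Since $V$ is universal, it now suffices to prove the following.

**Proposition 3.2.** *Let $B_0$ be a finite Boolean subalgebra of $B$ containing the constants. There are $X_0\preceq X$ and a Boolean embedding $\eta:B_0\to\operatorname{Cm}X_0$ that preserves the constants and satisfies $\eta(c_ib)=c_i\eta(b)$ whenever $b,c_ib\in B_0$.*

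We shall label points of $X$ by atoms of $B_0$ along a depth-first search tree. Each consistency requirement then involves only one branch, and the information about one branch can be stored in $\ell$ elements.

### 3.2 Storing a path

Add the universal relation $E_n$ to $X$. In both algebras put $c_n0=0$ and $c_na=1$ for $a\ne0$.

Let $\mathcal G$ be the bipartite graph whose vertices are the points of $X$ and the $E_i$-classes for $i\le n$, with adjacency given by membership. Each class is tagged with its *sort* $i$, and $c_t$ denotes the operator of the sort of $t$. We regard a point also as a singleton set. The *root* is the class $X$ of sort $n$. A *root path* is a finite path from the root without repeated vertices.

A *position of length $j$* is the isomorphism $h:\langle\bar a\rangle\to\langle\bar b\rangle$ between the subalgebras generated by related $j$-tuples. It is *short* if $j\le\ell$. To *pull back* $q\in B$ is to extend the position by one entry so that $h(a)=q$ for some $a$.

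* For a vertex $t$ and $b\in B$, we say $h$ *sends $t$ into $b$* if $t\subseteq u$ and $h(u)\le b$ for some $u\in\operatorname{dom}h$.
* For a class $t$, an element $q\in B$ and a set $S\subseteq t$, we say $h$ *secures $(t,q)$ in $S$* if there is $e\in\operatorname{dom}h$ such that $e\cap t\subseteq S$ and $h$ sends $t$ into $c_t(h(e)\cdot q)$.

Both properties persist when $h$ is extended. We call $e\cap t$ the *trace* of $e$ on $t$. The following facts will be used repeatedly.

**(F1)** If $h$ secures $(t,q)$ in $S$ and $h(a)=q$, then $a\cap S$ contains a nonempty relatively clopen subset of $t$. Indeed $t\subseteq c_t(ea)$, so $t\cap e\cap a\neq\emptyset$.

**(F2)** If $h(g)\le q$ and $\emptyset\ne g\cap t\subseteq S$, then $h$ secures $(t,q)$ in $S$. Indeed $t\subseteq c_tg$.

**(F3)** If $h$ sends $t$ into $b$ and $t'$ into $b'$, and $t\cap t'\ne\emptyset$, then $bb'\ne0$.

**Lemma 3.3 (compression).** *Let $P$ be a root path and $h$ a position of length at most $\ell+2$. For each class $t$ on $P$ let $S_t^1,S_t^2$ be relatively clopen subsets of $t$. Consider finitely many assertions true of $h$, about vertices $t$ on $P$, of the forms*

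* *"sends $t$ into $b$";*
* *"secures $(t,q)$ in $S$", where $S$ is $S_t^1$, $S_t^2$ or $S_t^1\cup S_t^2$.*

*Then some short position satisfies all these assertions, and each $S_t^\varepsilon$ is the trace of an element of its domain.*

*Proof.* Write $P=t_0,x_1,t_1,x_2,\dots$, and let $i(j)$ be the sort of $t_j$. Choose clopen sets $d_j^\varepsilon$ with trace $S^\varepsilon_{t_j}$.

Choose $E_{i(j)}$-saturated clopen sets $w_j\supseteq t_j$, such that those of the same sort are pairwise disjoint. They can be taken inside any given clopen neighbourhoods, because $t\subseteq u$ implies $t\subseteq-c_t(-u)\le u$. Choose clopen sets $u_j\ni x_j$ inside $w_{j-1}$, and inside $w_j$ if $t_j$ exists. For each $i\le n$ put
$$p_i=\sum_{i(j)=i}u_{j+1},\qquad z_i^\varepsilon=\sum_{i(j)=i}w_jd_j^\varepsilon\quad(\varepsilon=1,2),$$
omitting undefined terms. These are $\ell$ elements. In the subalgebra they generate, define
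$$w_0'=1,\qquad u'_{j+1}=w'_j\,p_{i(j)},\qquad w'_{j+1}=c_{i(j+1)}u'_{j+1}.$$
By induction and disjointness,
$$t_j\subseteq w_j'\le w_j,\qquad x_j\in u_j'\le u_j,\qquad w_j'z^\varepsilon_{i(j)}=w_j'd_j^\varepsilon .$$

Extend $h$ by the $\ell$ new elements, which is possible since $k=2\ell+2$. Then delete the old entries. The result is a short position with the required traces.

An assertion of the first form survives if we chose $w_j$ or $u_j$ inside its witness $u$.

For an assertion of the second form at $t=t_j$, let $e,u$ be its witnesses. Thus $t\subseteq u$ and $h(u)\le c_t(h(e)q)$. Let $d$ be $d_j^1$, $d_j^2$ or $d_j^1+d_j^2$, as appropriate. Since $t$ misses $e\cdot(-d)$, we can choose $w_j\le u$ with $w_je\le d$. Then
$$h(w_j')\le h(w_j')\,c_t(h(e)q)=c_t(h(w_j'e)q)\le c_t(h(w_j'd)q).$$
So the assertion survives, with witnesses $w_j'd$ and $w_j'$. ∎

Finitely many assertions "secures in $S_t^1$" and "secures in $S_t^2$" can be preserved even when these two sets are not clopen. To see this, first replace each set by the union of the traces witnessing those assertions.

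### 3.3 Labels and demands

A *label* $\lambda(x)$ for a point is an atom of $B_0$. A label $\lambda(t)$ for a class of sort $i$ is an atom of the finite Boolean algebra generated by $c_i[B_0]$. All elements of that algebra are $c_i$-fixed. A position *respects* a labelled vertex if it sends the vertex into its label.

A *demand* is a pair $(t,q)$, where $t$ is a labelled class and $q$ is an atom of $B_0$ with $q\lambda(t)\ne0$. It is *met* if some point of $t$ has label $q$. Since $\lambda(t)\le c_tq$, a position respecting $t$ secures every demand $(t,q)$ in $t$.

**Lemma 3.4.** *Suppose a position of length at most $\ell+2$ respects the labelled vertices of a partly labelled root path $P$, and secures some demands $(t,q)$ on $P$ in sets $S_t$. Then the labelling of $P$ can be completed so that a short position respects $P$ and secures the same demands in the same sets.*

*Proof.* Compress first. An unlabelled vertex $t$ is sent into $1$. Suppose it is sent into an element $b$ of its label algebra. Then $b\neq0$. If $b$ is not an atom, pull back some $b_1$ of that algebra with $0<b_1<b$. The resulting set $a$ is saturated if $t$ is a class, so in every case $t\subseteq a$ or $t\subseteq-a$. Hence $t$ is sent into $b_1$ or into $b\cdot(-b_1)$. Compress and repeat. ∎

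**Lemma 3.5.** *Let $O$ be a set of demands on a labelled root path $P$. For each class $t$ on $P$ let $R_t^1,\dots,R_t^s$ be relatively clopen in $t$. Suppose a short position respects $P$ and secures each $(t,q)\in O$ in $\bigcup_jR_t^j$. Then $O$ splits into sets $O_1,\dots,O_s$ such that, for each $j$, some short position respects $P$ and secures each $(t,q)\in O_j$ in $R_t^j$.*

*Proof.* By induction it suffices to treat $s=2$. Compress so that all $R_t^1,R_t^2$ are traces. Take $(t,q)\in O$ and pull back $q$ to $a$. By (F1), $a$ meets some $R_t^\varepsilon=e\cap t$, with $e$ in the domain. By (F2) applied to $ae$, the demand is now secured in $R_t^\varepsilon$. Compress, keeping all assertions obtained so far, and go on to the next demand. ∎

### 3.4 Growing the tree

We use normal trees, as in Jung's construction of normal spanning trees [13]. A finite subtree $T$ of $\mathcal G$ containing the root is *normal* if:

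* any two vertices of $T$ that are adjacent in $\mathcal G$ are comparable in the tree order;
* the neighbours in $T$ of each component $C$ of $\mathcal G-T$ are pairwise comparable.

Let $P_C$ be the root path in $T$ ending at the last neighbour of $C$. Extending $P_C$ by a path inside $C$ keeps the tree normal. We write $C\cap t$ for the set of points of $C$ lying in $t$, and use a bar for topological closure.

We build an increasing sequence of labelled finite normal trees in which every root path is respected by some position. Every unmet demand is assigned to a component. For each component $C$, the set $O_C$ of demands assigned to it satisfies one of two conditions.

**(a)** A short position respects $P_C$ and secures each $(t,q)\in O_C$ in $\overline{C\cap t}$.

**(b)** $O_C=\{(t,q)\}$, and a position of length at most $\ell+1$ respects $P_C$ and sends some point of $C\cap t$ into $q$.

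In both cases $(t,q)\in O_C$ implies $C\cap t\ne\emptyset$, so $t$ lies on $P_C$.

**Lemma 3.6.** *Let $P$ be a root path in a labelled normal tree $T$. Let $\mathcal D$ be a set of components of $\mathcal G-T$ whose neighbours all lie on $P$. Let $Y$ be the set of points on $P$ or in members of $\mathcal D$. Suppose a short position respects $P$ and secures each member $(t,q)$ of a set $O$ of demands on $P$ in $\overline{Y\cap t}$.*

*Then the unmet members of $O$ can be assigned to members of $\mathcal D$ so that each member of $\mathcal D$ satisfies (a) or (b). Any one prescribed member can be made to satisfy (a).*

*Proof.* A *cell* is a member of $\mathcal D$ or the singleton of a point on $P$. A *piece* of $t$ for a cell $D$ is a relatively clopen subset of $t$ contained in $\overline{D\cap t}$. Put $S_t^1=\overline{Y\cap t}$, and let $S_t^2$ be the union of all pieces of $t$.

Treat the finitely many demands $(t,q)\in O$ in turn. Pull back $q$ to $a$. By (F1) there is a nonempty relatively clopen $G\subseteq a\cap S_t^1$.

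* If infinitely many cells meet $G$, call the demand *free*. Record $G$ and the present position, and return to the previous short position.
* Otherwise $G$ is covered by finitely many closed sets $\overline{D\cap t}$, because $Y\cap G$ is dense in $G$. One of them has nonempty interior in $G$. So there is a clopen $g\le a$ whose trace on $t$ is a nonempty piece. Add $g$ to the position. By (F2), the demand is secured in $S_t^2$. Compress, keeping all assertions.

At the end, one short position respects $P$ and secures all non-free demands in the sets $S_t^2$. The witnessing traces are compact, and a finite union of pieces for one cell is a piece. So there are distinct cells $D_1,\dots,D_s$ and pieces $R_t^j$ for $D_j$ such that these demands are secured in $\bigcup_jR_t^j$. Apply Lemma 3.5.

If $D_j=\{x\}$ with $x$ on $P$, then (F1) and (F3) give $x\in t$ and $\lambda(x)=q$ for each $(t,q)\in O_j$. These demands are therefore met. Otherwise assign $O_j$ to $D_j$, which then satisfies (a).

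Assign each free demand to a component meeting its recorded set $G$. There are infinitely many choices, so these components can be taken distinct from each other, from the $D_j$, and from the prescribed component. They satisfy (b). All remaining components receive no demands and satisfy (a). ∎

Start with the root, labelled $1$, and distribute its demands by Lemma 3.6.

A *move* in a component $C$ begins by choosing a vertex $y\in C$. In case (b), take the given point and label it $q$. In case (a), there are two options:

* take any vertex of $C$; or
* choose $(t,q)\in O_C$, pull back $q$ to $a$, take $y\in C\cap t\cap a$ using (F1), and label it $q$.

Extend $P_C$ by a path $Q$ inside $C$ ending at $y$, and complete its labelling by Lemma 3.4. In case (a), keep the demands in $O_C$ secured. In case (b), the only such demand is now met.

Each new demand, at a class $t$ on $Q$, is secured in $t$, and every point of $t$ lies in $C$ or on $P_C$. So Lemma 3.6 redistributes the old and new demands among the components of $C-Q$. This restores the invariants.

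Any given demand can be met in one move. Any given vertex can be added to the tree in at most two moves. Indeed, if its component satisfies (b), make the required move and prescribe (a) for the component that then contains the vertex.

By dovetailing, we can therefore make countably many moves so that in the resulting tree:

* every demand is met;
* with each point, all its classes belong to the tree;
* the set $X_0$ of points is closed under a fixed countable family of Skolem functions for $X$.

Thus $X_0\preceq X$.

*Proof of Proposition 3.2.* Put $\eta(b)=\{x\in X_0:\lambda(x)\le b\}$. This is a Boolean homomorphism. It is injective because the demands at the root are met. It preserves the constants by (F3), since every position preserves them.

Let $b,c_ib\in B_0$, let $x\in X_0$, and let $t$ be the $E_i$-class of $x$. By normality, $x$ and $t$ lie on one root path, so $\lambda(x)\lambda(t)\ne0$ by (F3). Each of these two labels lies below $c_ib$ or below its complement. Hence
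$$\lambda(x)\le c_ib\iff\lambda(t)\le c_ib\iff\lambda(t)b\ne0\iff \lambda(y)\le b\text{ for some }y\in t\cap X_0 .$$
The last equivalence holds from left to right because demands are met, and from right to left because $\lambda(y)\lambda(t)\ne0$. Thus $\eta(c_ib)=c_i\eta(b)$. ∎

### 3.5 The classical classes

$\mathsf{RCA}_n$ consists of the algebras embeddable in complex algebras of disjoint unions of cubes $U^n$. Here $E_i$ is agreement off coordinate $i$, and the distinguished sets are the diagonals. Such a union is the set of $n$-tuples of pairwise equivalent elements of a set with an equivalence relation. So these frames are closed under ultraproducts, and the general theorem applies.

For $\mathsf{RPEA}_n$, all substitutions are term-definable from the cylindric operations and the transpositions. Each transposition $p$ acts as an involution on the frame. Add its orbit equivalence relation, whose operator is $ex=x+px$. Conversely,
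$$px=(ex\cdot-x)+(x\cdot-e(-x)).$$
So $\mathsf{RPEA}_n$ is term-equivalent to a class covered by the theorem, with $n+\binom n2$ equivalence relations. Translating terms introduces no variables, and the defining equations use one variable. This proves Theorem A. ∎

## 4. Colouring permutation groups

All sets in this section are finite. For $\Gamma\le\operatorname{Sym}(\Omega)$ and a colouring $\chi$ of $\Omega$, let $\Gamma_\chi$ be the subgroup preserving every colour.

The group $\Gamma$ is *$r$-closed* if it contains every permutation that agrees, on each set of at most $r$ points, with some element of $\Gamma$. Automorphism groups of structures of arity at most $r$ are $r$-closed. If $\Gamma$ is $r$-closed, so is $\Gamma_\chi$.

From now on, a *tree* on $\Omega$ is a chain $E_1\supseteq\dots\supseteq E_d$ of equivalence relations together with any number of unary predicates. A *tree group* is the automorphism group of a tree. By induction, the tree groups are exactly the groups built from trivial groups by direct products on disjoint unions and wreath products $W\wr S_m$. In particular, they are generated by involutions. If $W$ is a tree group, so is $W_\chi$.

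**Theorem 4.1.** *For each $r\ge2$ there is $K(r)$ such that every $r$-closed group $\Gamma$ has a colouring $\chi$ with at most $K(r)$ colours for which $\Gamma_\chi$ is a tree group.*

We use the following theorem of Seress [17], which sharpens one of Cameron, Neumann and Saxl [4]: *a primitive group of degree greater than $32$ that does not contain the alternating group has a subset with trivial setwise stabiliser.* Colouring along a tree of blocks is a standard technique, and Claims 1 and 2 below are in the spirit of Babai's analysis of alternating quotients [3].

### 4.1 Reduction to tame groups

A *giant* is $A_m$ or $S_m$ in its natural action, with $m\ge5$. Since $A_m$ is simple and perfect, we have:

**(G)** If a homomorphism on $G$ has giant image, then each normal subgroup of $G$ has trivial or giant image. A finite intersection of normal subgroups with giant image has giant image, since it contains their iterated commutator.

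Call $G$ *tame* if every point $x$ has a chain of blocks
$$Gx=v_0\supsetneq v_1\supsetneq\dots\supsetneq v_d=\{x\}$$
such that the stabiliser of $v_j$ acts as a giant on the *children* of $v_j$, meaning the translates of $v_{j+1}$ inside $v_j$.

Let $N$ be normal in a tame group $G$. The stabiliser of $v_j$ in $N$ acts on the children trivially or as a giant. So $N$ is tame, by the chain $(v_j\cap Nx)_j$ with repetitions removed. Also $|Nx|$ is the product of the degrees at the levels where $N$ acts as a giant.

If $H\trianglelefteq G$ has the same orbits as $G$, then $H$ acts as a giant at every level. By (G) it follows that:

**(T)** $H\cap N$ has the same orbits as $N$.

**Lemma 4.2.** *There is an absolute constant $q$ with the following property. Every permutation group $\Gamma$ has a $q$-colouring $\chi$ and a tame subgroup $G\ge\Gamma_\chi$, where $G$ is the stabiliser in $\Gamma$ of some colouring.*

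*Proof.* For large odd $q$ there is a partition $\mathbb Z/q=Z_1\cup\dots\cup Z_{32}$ with $Z_i+Z_j=\mathbb Z/q$ for all $i,j$. Indeed, each residue is the sum of $(q-1)/2$ disjoint pairs. So a random partition fails with probability at most $32^2q(1-32^{-2})^{(q-1)/2}$.

We maintain a group $G$ and a $G$-invariant family of sets, called nodes, any two of which are nested or disjoint. Initially $G=\Gamma$, and the nodes are $\Omega$ and the singletons. The children of a node are its maximal proper subnodes. Its *local group* is the group induced on them by its stabiliser.

While some node $v$ has a local group that is neither trivial nor a giant, do the following.

1. If that group is not primitive, it preserves a partition of the children that has more than one part and is not discrete. Add the unions of the parts, and all their $G$-translates, as nodes.
2. If it is primitive, mark the children of each translate of $v$ with numbers in $\{1,\dots,32\}$ so that only the identity of the local group preserves the marks. Seress's theorem allows this. Replace $G$ by the subgroup preserving these marks.

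The nodes marked in one step are disjoint, so step 2 passes to the stabiliser of a colouring of points. Once the children of a node are marked, its local group stays trivial. Those children are therefore never regrouped or marked again.

The process terminates, since each step adds nodes or shrinks $G$. The final group is tame: intersect the nodes containing $x$ with $Gx$.

Now give the nodes weights in $\mathbb Z/q$, from the top down. Make the weight of each non-singleton node the sum of the weights of its children, and give each node marked $i$ a weight in $Z_i$. This is possible because there are at least two children and $Z_i+Z_j=\mathbb Z/q$. Let $\chi(x)$ be the weight of $\{x\}$.

Suppose $g\in\Gamma_\chi$ belongs to the current group just before a marking step. Then it permutes the nodes marked in that step. It preserves their weights, and hence their marks. By induction, $g$ belongs to the final group. ∎

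### 4.2 Encoding orders by sums

Fix $r\ge2$. A partition into $m\ge2$ parts of equal size $s$ is *narrow* if $m\le4rs$.

A *scheme* on a set subdivides it recursively down to singletons, each split being into an ordered list of at least two parts of equal size. A map $\chi$ into $\mathbb Z^2$ *follows* the scheme if, at each narrow split, the sums of $\chi$ over the parts are strictly increasing in lexicographic order.

**Lemma 4.3.** *Every scheme is followed by a map $\chi$ with $\|\chi(x)\|_\infty\le22\sqrt r$ for all $x$.*

*Proof.* Assign sums from the top down, starting with $0$. Suppose a set with sum $w$ splits into $m$ parts of size $s$. Write $w=\sum w_i$, where each $w_i$ is obtained from $w/m$ by rounding coordinates up or down.

If the split is not narrow, use these sums. If it is narrow, choose distinct $d_1,\dots,d_m\in\mathbb Z^2$ with sum $0$ and $\|d_i\|_\infty\le\sqrt m$. This can be done with pairs $\pm d$, together with $0$ if $m$ is odd. The vectors $w_i+2d_i$ are distinct. Assign them to the parts in increasing order.

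In passing to a part of size $s$, the average changes by at most $3\sqrt{4r/s}$ in norm. Along a branch, read upwards, the sizes are at least $1,2,4,\dots$. The total change is therefore at most $6\sqrt r/(1-2^{-1/2})<22\sqrt r$. ∎

**Lemma 4.4.** *Let $G$ be tame, and let $H\trianglelefteq G$ be $r$-closed with the same orbits as $G$. There are schemes on the orbits and a tree group $W\le H$ with the following property: if $\chi$ and $\chi'$ follow the schemes, $g\in G$, and $\chi'\circ g=\chi$, then $g\in W$.*

*Proof.* Use induction on the degree and then on $|G|$. The trivial group is immediate.

**Case 1: some orbit has a narrow invariant partition.** Let $N<G$ be the kernel of the action on its parts. The group $H\cap N$ is $r$-closed, so by (T) the induction hypothesis applies to $(N,H\cap N)$.

Split the orbit by the given partition, in any order. Split each part, and each other $G$-orbit, into $N$-orbits, omitting splits with one part. These $N$-orbits have equal sizes within each $G$-orbit, by normality. Continue with the schemes for $N$.

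Any $g$ as in the statement preserves the order of the given parts. So it lies in $N$, and hence in the tree group supplied by induction.

**Case 2: no orbit has a narrow invariant partition.** For each non-singleton orbit $O$, fix a chain witnessing tameness. The translates of $v_1$ partition $O$ into $m_O$ parts of size $s_O$, with $m_O>4rs_O$. Let $\varphi_O$ be the giant action on these parts.

Fix one of these actions, $\varphi:G\to S_m$. Note that $m>4r\ge8$. Let $\Delta$ be the union of the orbits $O$ for which $\varphi_O$ is equivalent to $\varphi$. Combining corresponding parts gives a partition $\Delta=D_1\cup\dots\cup D_m$, permuted according to $\varphi$.

*Claim 1. The pointwise stabiliser of any orbit $O$ outside $\Delta$ has giant image under $\varphi$.*

Suppose not. Let $K_j$ be the kernel of the action on the translates of $v_j$ in $O$. For some $j$, the image $\varphi(K_j)$ is a giant and $\varphi(K_{j+1})=1$.

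The group $K_{j+1}$ is the intersection, over translates $v$ of $v_j$, of the kernels of the actions of $K_j$ on the children of $v$. By (G), one of these kernels has trivial image. By conjugacy, all do.

The group induced by $K_j$ on the children of $v$ is thus a giant having $\varphi(K_j)$ as a quotient. Proper quotients of giants have order at most two, so the quotient map is an isomorphism. Since $m>6$, it is induced by a unique bijection from the children of $v$ to $\{1,\dots,m\}$. By uniqueness, these bijections combine into a $G$-equivariant map $O\to\{1,\dots,m\}$.

If $j=0$, this says $O\subseteq\Delta$. If $j>0$, then $m\le s_O<m_O$ and every fibre has at least $m_O$ points, so the fibres form a narrow invariant partition. Both are contradictions, and Claim 1 follows.

For $I\subseteq\{1,\dots,m\}$, let $H(I)$ be the subgroup of $H$ fixing every point outside $\Delta$ and every point of $\bigcup_{i\in I}D_i$.

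*Claim 2. If $|I|\le r$, then $H(I)$ induces every even permutation of the indices outside $I$.*

The subgroup $G_I$ fixing each index in $I$ acts as a giant on the other indices. The following normal subgroups of $G_I$ have giant image:

* $H\cap G_I$, since $\varphi(H)$ is a giant;
* the pointwise stabiliser of each orbit outside $\Delta$, by Claim 1;
* the pointwise stabiliser of each $D_i\cap O$ with $i\in I$ and $O\subseteq\Delta$, since its index is at most $s_O!<(m-|I|)!/2$.

Their intersection is $H(I)$, so (G) proves Claim 2.

For indices $i,j$, possibly equal, choose an $r$-element set $I$ avoiding both. Let $\mathcal B_{ij}$ be the set of bijections $D_i\to D_j$ induced by elements of $H(I)$. It is nonempty by Claim 2. It does not depend on $I$, because we can conjugate by an element of $H(\{i,j\})$ carrying one choice of $I$ to another. Consequently these bijections are closed under inverses, composition and conjugation by $G$.

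Let $L$ be the group of all permutations supported in $\Delta$ that permute the $D_i$ by bijections from the sets $\mathcal B_{ij}$. Then $L\cong\mathcal B_{11}\wr S_m$, and $G$ normalises $L$.

*Claim 3. $L\le H$.*

Take $\sigma\in L$ and a set $Y$ of at most $r$ points. The points of $Y$ in one $D_i$ can be moved to any unoccupied $D_j$, by any prescribed member of $\mathcal B_{ij}$, using an element of $H$ that fixes the other points of $Y$.

Since $m\ge3r$, we can move the occupied parts one at a time to indices used by neither $Y$ nor $\sigma Y$. We can then move them one at a time to their images under $\sigma$. So $\sigma$ agrees on $Y$ with an element of $H$. As $H$ is $r$-closed, Claim 3 follows.

Let $G_1$ be the group induced on $D_1$ by its stabiliser in $G$. It is tame, its orbits are the sets $O\cap D_1$ for $O\subseteq\Delta$, and $\mathcal B_{11}\trianglelefteq G_1$. By Claim 3, $\mathcal B_{11}$ consists exactly of the restrictions of the elements of $H$ supported in $D_1$. So it is $r$-closed.

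The $L$-orbits in an orbit $O\subseteq\Delta$ form a $G$-invariant partition with at most $s_O$ parts, each of size at least $m$. This partition cannot be narrow, so it has one part. Therefore $\mathcal B_{11}$ has the same orbits as $G_1$.

Induction now gives schemes on the sets $O\cap D_1$ and a tree group $W_1\le\mathcal B_{11}$. Choose $\beta_i\in\mathcal B_{1i}$. On $O\subseteq\Delta$, first split into the sets $O\cap D_i$, and then use the schemes transported by the $\beta_i$.

If $g$ is as in the statement and $gD_i=D_j$, then $\beta_j^{-1}g\beta_i$ lies in $G_1$ and carries $\chi\beta_i$ to $\chi'\beta_j$. It therefore lies in $W_1$. Thus $g|_\Delta\in W_1\wr S_m$, and this group, extended by the identity, lies in $L\le H$.

Do this for each equivalence class of actions $\varphi_O$, and let $W$ be the direct product of the resulting groups. ∎

*Proof of Theorem 4.1.* Take $\chi_1$ and $G$ from Lemma 4.2. The group $G$ is $r$-closed. Apply Lemma 4.4 with $H=G$, and take $\chi_2$ from Lemma 4.3 on each orbit. For $\chi=(\chi_1,\chi_2)$ we have $\Gamma_\chi\le W\le\Gamma$. Hence $\Gamma_\chi=W_\chi$ is a tree group. ∎

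## 5. Proof of Theorem B

A *$k$-system* between relational structures $M$ and $N$ is a back-and-forth relation $\sim$ of width $k$ on their **finite subsets** such that, whenever $\bar S\sim\bar S'$:

* $|S_i|=|S_i'|$;
* $S_i\subseteq S_j$ if and only if $S_i'\subseteq S_j'$;
* the singleton coordinates define a partial isomorphism.

If one coordinate is spare, any equation between unions, intersections and differences of the $S_i$ transfers to the $S_i'$, as one sees by testing with a singleton.

Fixing related tuples $(U,\bar P)\sim(U',\bar P')$ of length $p$ leaves a $(k-p)$-system between the induced structures $(M,\bar P)|U$ and $(N,\bar P')|U'$. We identify a colouring of $U$ in at most $2^t$ colours with a tuple of $t$ subsets of $U$.

**Theorem 5.1.** *For each $r\ge1$ there is $k_r$ with the following property. Let $M$ and $N$ be finite structures of one signature, each consisting of a possibly empty chain of equivalence relations and any number of relations of arity at most $r$. If there is a $k_r$-system between them, then $M\cong N$.*

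*Proof.* We use induction on $r$.

For $r=1$ take $k_1=5$. We show by induction on $|S|$ that $S\sim S'$ implies $M|S\cong N|S'$. This is clear if $|S|\le1$.

Otherwise let $E$ be the first relation of the chain that is not universal on $S$, or equality if there is none. Split $S$ into two nonempty unions $S_1,S_2$ of classes of $E|S$. Each relation of the chain holds on all of $S_1\times S_2$ or on none of it.

Extend to $(S,S_1,S_2)\sim(S',S_1',S_2')$. Then $S_1',S_2'$ partition $S'$. Testing with two singletons shows that the chain behaves on $S_1'\times S_2'$ as it does on $S_1\times S_2$. So the two isomorphisms given by induction combine into one.

Now let $r\ge2$. Choose $t$ with $2^t\ge K(r)$, and put $k_r=k_{r-1}+2t+5$. We prove the following by induction on $|S|$.

> $(*)$ If $(S,\bar P)\sim(S',\bar P')$ and $\bar P$ has length at most $t+2$, then $(M,\bar P)|S\cong(N,\bar P')|S'$.

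The empty case is trivial. Choose $x\in S$ and put $U=S\setminus\{x\}$. By Theorem 4.1 there are a colouring $\chi$ of $U$ and a tree $T$ on $U$ with
$$\operatorname{Aut}(M|U,\chi)=\operatorname{Aut}T.$$
Extend the given tuples to
$$(S,\bar P,\{x\},U,\chi)\sim(S',\bar P',\{x'\},U',\chi').\tag{5.1}$$
These have length at most $2t+5$, and $U'=S'\setminus\{x'\}$.

By $(*)$ for $U$, there is an isomorphism $f:(M|U,\chi)\to(N|U',\chi')$. Put $T'=f(T)$. The isomorphisms $(M|U,\chi)\to(N|U',\chi')$ are then exactly the isomorphisms $T\to T'$.

Suppose that $y,z\in U$ and
$$(U,\chi,\{y\},\{z\})\sim(U',\chi',\{y'\},\{z'\}).$$
By $(*)$ for $U$, one of these isomorphisms sends $y,z$ to $y',z'$. The same holds with one singleton in place of two. So, while (5.1) is held fixed, related singletons respect the relations of $T$ and $T'$.

Let $M^*$ be the structure on $U$ consisting of:

* the tree $T$;
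* the predicates $P_i\cap U$;
* all relations obtained from those of $M$ by substituting $x$ in some, but not all, argument places.

Define $N^*$ in the same way from $T'$, $\bar P'$ and $x'$. Apart from one chain of equivalence relations, these structures have arity at most $r-1$. Holding (5.1) fixed gives a $k_{r-1}$-system between them, so they are isomorphic.

An isomorphism $M^*\to N^*$ takes $T$ to $T'$, so it is an isomorphism $M|U\to N|U'$. Together with $x\mapsto x'$, it is the isomorphism required in $(*)$.

Finally, the system forces $|M|=|N|$, so the two whole domains are related. Hence $M\cong N$. ∎

In the *$k$-colour Seurat game* [7] on two digraphs, each round goes as follows. Player $\forall$ chooses a colour and reassigns it to a set of vertices in one digraph. Player $\exists$ reassigns it to a set in the other. The *palette* of a vertex is its set of colours. Player $\forall$ wins if, at some stage, a palette occurs in only one digraph, or an edge between a given ordered pair of palettes occurs in only one digraph.

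*Proof of Theorem B.* Suppose $\forall$ has no winning strategy with $k_2+2$ colours. Then $\exists$ has one. Relate two tuples of at most $k_2$ sets if she can win when the first colours are assigned to those sets and the other colours are empty.

This is a back-and-forth relation, and it preserves inclusions. Related sets have equal size, as observed in [7]: otherwise $\forall$ alternates the two spare colours to count down through the larger set. The winning conditions then make related singletons a partial isomorphism. So we have a $k_2$-system, and the digraphs are isomorphic by Theorem 5.1.

For the second assertion, suppose two finite structures satisfy the same sentences with $k_r$ set variables and $r$ individual variables. Equality of types in that logic is a $k_r$-system, because each finite cardinality is expressible by reusing two set variables. Theorem 5.1 applies again. ∎

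## 6. Infinite structures

In this section the signature is finite and relational, of arity at most $r$, where $r\ge2$.

A *pin* for a finite set $F\subseteq M$ is a finite set $U\supseteq F$ with a colouring $\chi$ in at most $4K(r)$ colours, such that every automorphism of $(M|U,\chi)$ agrees on $F$ with an automorphism of $M$.

**Lemma 6.1.** *Every finite set has a pin.*

*Proof.* We may assume $a=|F|\ge1$. Choose finite sets
$$F=F_0\subseteq F_1\subseteq\dots\subseteq F_{2a^2+2}=U,$$
with layers $L_i=F_i\setminus F_{i-1}$, so that every tuple of at most $r$ points outside $F_i$ has the same quantifier-free type over $F_i$ as some tuple from $L_{i+1}$.

By Theorem 4.1 there is a colouring $\chi_1$ such that $W=\operatorname{Aut}(M|U,F,\chi_1)$ is the automorphism group of a tree. Call its equivalence classes and the singletons *nodes*. Call a node *big* if it has more than $a$ points.

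Among the big nodes meeting $F$, the minimal ones are disjoint, so there are at most $a$ of them. Colour exactly $i$ points of the $i$th one red. Let $\chi$ record $\chi_1$, membership of $F$, and redness.

Let $g\in\operatorname{Aut}(M|U,\chi)$. It fixes each of those minimal nodes setwise, and hence every big node meeting $F$.

Let $Z$ be the union of the nodes that meet $F$ and are not big. Then $F\subseteq Z$, $|Z|\le a^2$, and $Z$ is $W$-invariant. Any node meeting both $Z$ and its complement is big and meets $F$. So the permutation equal to $g$ on $Z$ and to the identity elsewhere lies in $W$.

The elements of $W$ supported in $Z$ form a tree group, which is generated by involutions. It therefore suffices to show that every involution $\sigma\in W$ supported in $Z$ agrees on $F$ with an automorphism of $M$.

By counting, $\sigma$ fixes two consecutive layers $L_i,L_{i+1}$ pointwise. Define a permutation $\tau$ of $M$ by $\tau y=\sigma y$ if both $y$ and $\sigma y$ lie in $F_i$, and $\tau y=y$ otherwise. It is supported in $F_{i-1}$ and agrees with $\sigma$ on $F$.

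Write a tuple of at most $r$ points of $F_i$ as $(\bar x,\bar y)$, where $\sigma\bar x$ lies in $F_i$ and $\sigma\bar y$ lies outside $F_i$. Choose $\bar z$ in $L_{i+1}$ with the same quantifier-free type over $F_i$ as $\sigma\bar y$. Consecutive tuples in the list
$$(\bar x,\bar y),\ \ (\sigma\bar x,\sigma\bar y),\ \ (\sigma\bar x,\bar z),\ \ (\bar x,\bar z),\ \ (\bar x,\sigma\bar y),\ \ (\sigma\bar x,\bar y)$$
have the same quantifier-free type, alternately by applying $\sigma$ and by the choice of $\bar z$. The last tuple is $\tau(\bar x,\bar y)$. So $\tau$ is an automorphism of $M|F_i$.

In an arbitrary $r$-tuple of $M$, the entries outside $F_{i-1}$ can be replaced by entries of $L_i$ with the same type over $F_{i-1}$. Hence $\tau$ is an automorphism of $M$. ∎

**Theorem 6.2.** *There is a constant $\kappa_r$, depending only on $r$, such that any two structures with a $\kappa_r$-system between them are elementarily equivalent. If they are countable, they are isomorphic.*

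*Proof.* Choose $t$ with $2^t\ge4K(r)$, and put $\kappa_r=k_r+2t+3$.

For finite tuples of any length, write $\bar x\approx\bar x'$ if there are

* an automorphism $\alpha$ of $M$,
* a pin $(U,\chi)$ for $\alpha\bar x$, with $(U,\chi)\sim(U',\chi')$, and
* an isomorphism $h:(M|U,\chi)\to(N|U',\chi')$ with $h\alpha\bar x=\bar x'$.

The empty tuples are related, and related tuples have the same quantifier-free type. It suffices to prove the extension property on both sides. Since $\approx$ is invariant under $\operatorname{Aut}M$, we may assume $\alpha=1$.

Let $y\in M$ and $z'\in N$. Extend to $(U,\chi,\{z\})\sim(U',\chi',\{z'\})$. Choose a finite set $\mathcal A\subseteq\operatorname{Aut}M$ such that each automorphism of $(M|U,\chi)$ agrees on $\bar x$ with a member of $\mathcal A$.

Take a pin $(V,\psi)$ for $U\cup\{z\}\cup\mathcal Ay$, and extend the related tuples by it, obtaining $(V',\psi')$. The tuples now have length $2t+3$. By Theorem 5.1 there is an isomorphism $h_1:M|V\to N|V'$ taking $\psi,U,\chi,z$ to their primed counterparts.

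The automorphism $h_1^{-1}h$ of $(M|U,\chi)$ agrees on $\bar x$ with some $\beta\in\mathcal A$. Then $h_1\beta\bar x=\bar x'$. So $\beta$, $(V,\psi)$ and $h_1$ witness
$$(\bar x,\,y,\,\beta^{-1}z)\approx(\bar x',\,h_1\beta y,\,z').$$
This proves the extension property. ∎

## 7. Proof of Theorem C

The *atom structure* $\operatorname{At}A$ of an atomic Boolean algebra with operators is its set of atoms, with a relation $x\le f(y_1,\dots,y_j)$ for each non-Boolean operation $f$.

**Corollary 7.1.** *Let $A$ and $B$ be atomic Boolean algebras with finitely many operators, each having fewer than $r$ arguments. If $A\equiv^{\kappa_r}B$, then $\operatorname{At}A\equiv\operatorname{At}B$.*

*Proof.* Pass to $\omega$-saturated elementary extensions. Identify a finite set of atoms with its sum.

In an atomic algebra, "$x$ lies above at least $i+1$ atoms" says that some $y<x$ lies above at least $i$ atoms. So each finite cardinality is expressible with two variables, as noted in [6]. The relation in (2.2) therefore restricts to a $\kappa_r$-system between the atom structures. Apply Theorem 6.2. ∎

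Take $c=\kappa_3$. Atomicity and the axioms for relation algebras and cylindric algebras use at most three variables, so they are preserved by $\equiv^c$.

**Part 1.** Let $A$ be a finite relation algebra and $B\equiv^cA$. By Corollary 7.1 the atom structures are isomorphic, so $B\cong A$. By compactness, one $c$-variable sentence true in $A$ already implies a first-order sentence characterising $A$.

**Part 2.** Let $\mathcal C$ be one of the classes of completely representable algebras. A representation is complete if and only if every tuple in its unit lies in the image of an atom [10]. The operators are completely additive. So a complete representation amounts to a labelling of tuples by atoms, subject to first-order conditions involving only the atom structure.

Consequently $\mathcal C$ is closed under ultraproducts. Moreover, whether an atomic relation or cylindric algebra lies in $\mathcal C$ depends only on its atom structure.

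Let $B$ satisfy the $c$-variable sentences true in $\mathcal C$. By (2.1), choose $A\in\mathcal C$ with $A\equiv^cB$. By Corollary 7.1 and Keisler–Shelah, some ultrapowers $A^*$ and $B^*$ have isomorphic atom structures. Hence $B^*\in\mathcal C$, and $B$ satisfies the whole first-order theory of $\mathcal C$.

**Part 3.** One direction is trivial. For the other, let $B$ be atomic and generated by its atoms, and suppose it satisfies the $c$-variable theory of $\mathsf{RRA}$. Choose $A\in\mathsf{RRA}$ with $A\equiv^cB$, and take ultrapowers $A^*$ and $B^*$ with isomorphic atom structures as above.

By complete additivity, the subalgebras of $A^*$ and $B^*$ generated by their atoms are isomorphic. The algebra $B$ embeds in the second of these, and hence in $A^*$. So $B$ is representable. ∎

## References

1. H. Andréka, Complexity of equations valid in algebras of relations. Part I: Strong non-finitizability, *Ann. Pure Appl. Logic* 89 (1997), 149–209.
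2. H. Andréka, I. Németi and Zs. Tuza, Transposition of variables is hard to describe, arXiv:2409.04088.
3. L. Babai, Graph isomorphism in quasipolynomial time, arXiv:1512.03547.
4. P. J. Cameron, P. M. Neumann and J. Saxl, On groups with no regular orbits on the set of subsets, *Arch. Math.* 43 (1984), 295–296.
5. C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
6. R. Egrot and R. Hirsch, First-order axiomatisations of representable relation algebras need formulas of unbounded quantifier depth, arXiv:2008.01329.
7. R. Egrot and R. Hirsch, Seurat games on Stockmeyer graphs, arXiv:2008.01327.
8. R. Egrot and R. Hirsch, A corrected strategy for proving no finite variable axiomatisation exists for RRA, arXiv:2109.01357.
9. K. Fine, Some connections between elementary and modal logic, in *Proceedings of the Third Scandinavian Logic Symposium*, North-Holland, 1975, 15–31.
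10. R. Hirsch and I. Hodkinson, Complete representations in algebraic logic, *J. Symbolic Logic* 62 (1997), 816–847.
11. R. Hirsch and I. Hodkinson, *Relation Algebras by Games*, North-Holland, 2002.
12. B. Jónsson, The theory of binary relations, in *Algebraic Logic (Budapest, 1988)*, North-Holland, 1991, 245–292.
13. H. A. Jung, Wurzelbäume und unendliche Wege in Graphen, *Math. Nachr.* 41 (1969), 1–22.
14. B. McLean, Complete representation by partial functions for composition, intersection and antidomain, arXiv:1407.1243.
15. J. D. Monk, On representable relation algebras, *Michigan Math. J.* 11 (1964), 207–210.
16. J. D. Monk, Nonfinitizability of classes of representable cylindric algebras, *J. Symbolic Logic* 34 (1969), 331–343.
17. Á. Seress, Primitive groups with no regular orbits on the set of subsets, *Bull. London Math. Soc.* 29 (1997), 697–704.
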